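\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ex}{\mathbb E}

\title{The distribution of crosscap numbers of 2-bridge and alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the unoriented genus of a nonsplit alternating link is the largest distance between two spanning trees of its Tait graph. We count exactly the 2-bridge knots and links with given crossing number $c$ and given crosscap number, and deduce that the distribution is asymptotically normal with variance $\frac{2c}{27}-\frac{10}{81}+o(1)$. We then remove the 2-bridge hypothesis: there is a constant $0<\kappa\le\frac{20}{41}$ such that the crosscap numbers of prime alternating links with $c$ crossings are exponentially concentrated around $\kappa c$. The upper bound $\frac{20}{41}c$ also holds for almost all prime alternating knots, which disproves a conjecture of Bahena, Kindred, and Parsley.
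\end{abstract}
\maketitle

\section{Introduction}

A \emph{spanning surface} of a link $L\subset S^3$ is a compact connected embedded surface $F$ with $\partial F=L$. Minimizing its first Betti number gives two invariants that go back to Clark \cite{Clark}.

\begin{definition}
The \emph{unoriented genus} $\Gamma(L)$ is the least value of $\beta_1(F)$ over all spanning surfaces $F$ of $L$. The \emph{crosscap number} $\gamma(L)$ is the least value over the nonorientable ones.
\end{definition}

Adding a half-twisted band shows that $\Gamma\le\gamma\le\Gamma+1$. For alternating links, Adams and Kindred \cite{AK} reduced the computation of both invariants to a search among Kauffman states, and gave a branching procedure for that search. Cohen, Kindred, Lowrance, Shanahan, and Van Cott \cite{CKLSV} showed how to read $\gamma$ from any state that realizes $\Gamma$. For alternating knots, Ito and Takimura \cite{IT} and Kindred \cite{Kin} expressed $\gamma$ in terms of splices, and Yamada and Ito \cite{YI} gave a complexity bound that is cubic in the number of crossings. Our first result is a minimax formula, valid for any number of components.

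\begin{theorem}\label{T:trees}
Let $D$ be a connected alternating diagram of a link $L$, with $c\geq1$ crossings and Tait graph $G$. Then
\[
\Gamma(L)=\max\{|S\setminus S'| : S,S'\text{ are edge sets of spanning trees of }G\}.
\]
If $D$ is reduced and prime, then $\Gamma(L)$ and $\gamma(L)$ can be computed from $D$ in time $O(c^2)$.
\end{theorem}

The maximum was studied in electrical network theory by Kishi and Kajitani \cite{KK}. The theorem is a short consequence of \cite{AK,CKLSV} and the matroid union theorem.

Our main subject is the typical size of $\Gamma$ and $\gamma$. Links are unoriented, and a chiral link is distinguished from its mirror image. Write $\cK_c$ for the set of 2-bridge knots with crossing number $c$, and $\cL_c$ for the corresponding set of two-component 2-bridge links. On $\cK_c$, the genus \cite{Genus} and the signature \cite{Sig} are asymptotically normal, the distribution of the braid index is known \cite{CFL}, and so is the average Casson invariant \cite{CV}. Crosscap numbers of 2-bridge knots were computed and tabulated in \cite{HT,HSV}. The main theorem of \cite{CKLSV} gives the averages of $\Gamma$ and $\gamma$ over $\cK_c$, which are both $\frac c3+\frac19+o(1)$, and its authors anticipate an extension to links.

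In Theorem~\ref{T:exact} we find the exact number of elements of $\cK_c$, and of $\cL_c$, with each value of $\Gamma$ or $\gamma$. This has the following consequence. We take $\binom ab=0$ unless $0\le b\le a$.

\begin{theorem}\label{T:2bridge}
Let $X$ be the unoriented genus or the crosscap number of a uniformly random element of $\cK_c$ or of $\cL_c$. Then
\[
\sum_{k\ge1}\left|\Pr(X=k)-2^{k+1-c}\left[\binom{c-k-1}{k-1}+\binom{c-k-2}{k-1}\right]\right|=O(0.81^c).
\]
Moreover:
\begin{itemize}
\item[(a)] $X$ has mean $\frac c3+\frac19+O(0.81^c)$ and variance $\frac{2c}{27}-\frac{10}{81}+O(0.81^c)$.
\item[(b)] $(X-c/3)/\sqrt{2c/27}$ converges in distribution to a standard normal variable.
\item[(c)] For all large $c$, the mode of $X$ is $\lceil c/3\rceil$. So is the median, unless $c=3j+1$. In that case the median is the even member of $\{j,j+1\}$ for $\cK_c$, and the odd member for $\cL_c$.
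\end{itemize}
\end{theorem}

The 2-bridge links form an exponentially small part of the set $\cA_c$ of all prime alternating links with crossing number $c$ and any number of components. We prove that a linear law holds on the whole of $\cA_c$. Throughout, \emph{almost all} means all but a proportion that is exponentially small in the size parameter, which here is $c$.

\begin{theorem}\label{T:links}
There is a constant $\kappa$ with $0<\kappa\le\frac{20}{41}$ such that, for every $\varepsilon>0$, almost all $L\in\cA_c$ satisfy $|\gamma(L)-\kappa c|\le\varepsilon c$. In particular,
\[
\lim_{c\to\infty}\frac1{c\,|\cA_c|}\sum_{L\in\cA_c}\gamma(L)=\lim_{c\to\infty}\frac1{c\,|\cA_c|}\sum_{L\in\cA_c}\Gamma(L)=\kappa .
\]
\end{theorem}

Knots are rare in $\cA_c$ and need a separate argument. Bahena, Kindred, and Parsley computed $\Gamma$ and $\gamma$ for all prime alternating knots with at most 19 crossings. They conjectured that for every $c\ge12$ the medians and modes of both invariants equal $\lfloor c/2\rfloor-1$ \cite[Conjecture 4.1]{BKP}.

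\begin{theorem}\label{T:knots}
There is $\delta>0$ such that almost all prime alternating knots $K$ with crossing number $c$ satisfy
\[
\delta c\le\Gamma(K)=\gamma(K)\le\tfrac{20}{41}\,c.
\]
The same holds for almost all elements of $\cA_c$. In particular, for every sufficiently large $c$ the conjecture of Bahena, Kindred, and Parsley fails for both the medians and the modes.
\end{theorem}

Identifying mirror images changes each count by a factor of at most two, so it does not affect Theorems~\ref{T:links} and~\ref{T:knots}. We do not determine the value of $\kappa$, and we do not prove that the limit in Theorem~\ref{T:links} exists when the average is taken over knots alone.

Section~\ref{S:back} collects the results that we quote. Section~\ref{S:trees} proves Theorem~\ref{T:trees}. Section~\ref{S:2bridge} encodes 2-bridge links by binary words and proves Theorem~\ref{T:2bridge}. Section~\ref{S:links} constructs $\kappa$ by cutting a random diagram into small independent parts. Section~\ref{S:knots} proves Theorem~\ref{T:knots}, and with it the bounds on $\kappa$.

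\section{Background}\label{S:back}

\subsection{State surfaces}

A \emph{state} $x$ of a diagram is a choice of smoothing at each crossing. If the diagram is connected and has $c$ crossings, and $x$ has $|x|$ circles, then the associated state surface has $\beta_1=1+c-|x|$. Call $x$ \emph{optimal} if $|x|$ is as large as possible. The \emph{state graph} of $x$ has a vertex for each circle and an edge for each crossing. The state graphs of the two checkerboard states are the \emph{Tait graphs}, which are planar duals.

\begin{theorem}\label{T:states}
Let $x$ be an optimal state of a connected alternating diagram $D$ of $L$ with $c\ge1$ crossings.
\begin{itemize}
\item[(a)] \cite[Corollary 6.1]{AK} We have $\Gamma(L)=1+c-|x|$.
\item[(b)] \cite[Theorem 1.2 and Lemma 3.5]{CKLSV} Suppose that $D$ is reduced and prime and $c\ge3$. Then $\gamma(L)=\Gamma(L)+1$ exactly when the state graph of $x$ is simple and bipartite. In that case $x$ is the only optimal state.
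\end{itemize}
\end{theorem}

\subsection{Continued fractions}

Write $[b_1,\dots,b_k]_-=1/(b_1-1/(b_2-\cdots-1/b_k))$. Each reduced fraction $p/q\in(0,1)$ has a unique such expansion with all $b_i\ge2$. The 2-bridge link $L(p/q)$ then has crossing number $1+\sum(b_i-1)$, and it is a knot exactly when $q$ is odd. Reversing an expansion replaces $p$ by its inverse modulo $q$. By Schubert's classification \cite{Sch}, two tuples with all $b_i\geq 2$ therefore give the same link exactly when they are equal or are reverses of each other.

\begin{theorem}[{\cite[Sections 2.3, 3 and 5]{CKLSV}}]\label{T:cf}
\leavevmode
\begin{itemize}
\item[(a)] Let all $b_i\ge2$ and $b\ge3$. For $k\geq1$ in the first formula, and for $k\ge0$ and at least one final $2$ in the second,
\begin{align*}
\Gamma[b_1,\dots,b_k,b]_-&=1+\Gamma[b_1,\dots,b_k]_-,\\
\Gamma[b_1,\dots,b_k,b,2,\dots,2]_-&=1+\Gamma[b_1,\dots,b_k,b-1]_-.
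\end{align*}
\item[(b)] A link $L(p/q)$ with at least three crossings has $\gamma=\Gamma+1$ exactly when $p/q\equiv[e_1,\dots,e_k]_-\pmod 1$ with all $e_i$ even and $|e_i|\ge4$. In that case $\Gamma=k$, the crossing number is $\sum|e_i|-\#\{i:e_ie_{i+1}>0\}$, and the link is a knot exactly when $k$ is even.
\end{itemize}
\end{theorem}

\subsection{Alternating tangles}

A \emph{tangle} is an alternating diagram $T$ in a disk with four fixed endpoints whose \emph{closure} $\widehat T$ is reduced and prime. The closure is the alternating diagram formed by joining the endpoints to one extra crossing outside the disk. We fix whether the strand from the northwest endpoint first passes over or under, so a tangle is determined by its projection. Write $|T|$ for its number of crossings.

A \emph{polyhedral template} $P$ is the medial graph of a rooted 3-connected planar map, with the vertex corresponding to the root edge removed. Its remaining $d(P)\ge5$ vertices are called \emph{slots}. It has $2d(P)+2$ edges, four of which run to the boundary. Each slot is identified with the standard disk in an arbitrary but fixed way. Every tangle is exactly one of the following:
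\begin{itemize}
\item a single crossing;
\item a horizontal sum of at least two tangles, none of them a horizontal sum;
\item a vertical sum of at least two tangles, none of them a vertical sum;
\item a polyhedral template with a tangle in each slot.
\end{itemize}
Iterating gives a unique decomposition. A tangle is \emph{standard} if, in every sum of this decomposition, the summands that are single crossings come first. Let $\cT_n$ be the set of standard tangles with $n$ crossings.

Stopping the decomposition of a standard tangle at the first polyhedral templates leaves an \emph{algebraic template}. This is an iterated sum of crossings and \emph{openings}, possibly just one crossing or one opening. Let $\alpha(z,\zeta)$ count algebraic templates by crossings and openings, let $\psi(y)=\sum\psi_dy^d$ count polyhedral templates by slots, and put $\omega(z)=\sum|\cT_n|z^n$. We use the following results of Sundberg and Thistlethwaite, which rest on the flyping theorem \cite{MT} and on Tutte's enumeration of maps. Standard representatives are also discussed in \cite{Cha}.

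\begin{theorem}[\cite{ST}]\label{T:ST}
Let $\lambda=(101+\sqrt{21001})/40=6.1479\ldots$.
\begin{itemize}
\item[(a)] Each flype class of tangles has exactly one standard member. Closure maps $\cT_{c-1}$ onto $\cA_c$, with fibers of size $O(c)$.
\item[(b)] We have $\omega(z)=\alpha(z,\psi(\omega(z)))$, where
\[
\alpha(z,\zeta)=\tfrac12\Bigl(1+z-\zeta-\sqrt{(1-z+\zeta)^2-8\zeta-8z^2/(1-z)}\Bigr).
\]
\item[(c)] We have $|\cT_n|=\lambda^{n+o(n)}$, $\psi_d=4^{d+o(d)}$, $\omega(1/\lambda)=1/4$, and $\psi(1/4)=1/540$.
\end{itemize}
\end{theorem}

By (a), a property of $\widehat T$ that holds for almost all $T\in\cT_{c-1}$ holds for almost all links in $\cA_c$. The same is true when both sets are restricted to knots.

\subsection{The closure of a binary tree}\label{S:FPS}

A \emph{binary tree} is a plane tree whose vertices have degree three (\emph{nodes}) or one. Edges ending in leaves are called \emph{stems}, and the others are \emph{entire}. Walk counterclockwise around the outer face. When a stem is immediately followed by three sides of entire edges, attach its free end to the far end of the third. This \emph{local closure} turns the stem into an entire edge and creates a quadrilateral face.

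\begin{theorem}[{Fusy, Poulalhon, and Schaeffer \cite[Theorem 1.1 and Section 4]{FPS}}]\label{T:FPS}
Performing all local closures, in any order, and then attaching the remaining stems to a surrounding hexagon gives a bijection from binary trees with $N$ nodes to quadrangular dissections of a hexagon with $N$ interior vertices and no nonfacial $4$-cycle.
\end{theorem}

\section{A minimax formula for the unoriented genus}\label{S:trees}

Let $G=(V,E)$ be a Tait graph of a connected alternating diagram $D$ of $L$. For $A\subseteq E$, let $r(A)$ be the size of a largest forest in $A$, and put
\[
f(A)=|E\setminus A|+2r(A).
\]

\begin{proof}[Proof of Theorem~\ref{T:trees}]
The states of $D$ correspond to the subsets $A\subseteq E$, the state $x_A$ being the boundary of a regular neighborhood of the plane graph $(V,A)$. This graph has $|V|-r(A)$ components and first Betti number $|A|-r(A)$. Hence $|x_A|=|V|+|A|-2r(A)$, and
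\[
1+c-|x_A|=f(A)-r(E).
\]
The matroid union theorem of Edmonds and Nash-Williams \cite[Chapter 42]{Schr} says that $\min_A f(A)$ is the largest size of a union of two forests, or equivalently of two spanning trees $S,S'$. Since $|S\cup S'|=r(E)+|S\setminus S'|$, the formula follows from Theorem~\ref{T:states}(a).

The algorithm of Roskind and Tarjan \cite{RT} finds disjoint forests $F_1,F_2$ of largest total size in time $O(c^2)$. We recover an optimal state by the usual certificate for matroid partition. Start with $A=E\setminus(F_1\cup F_2)$, and for each edge that enters $A$ add to $A$ the paths in $F_1$ and in $F_2$ that join its ends. Both paths exist, since otherwise a sequence of exchanges would enlarge $F_1\cup F_2$. This takes time $O(c^2)$. At the end $r(A)=|A\cap F_1|=|A\cap F_2|$, so $f(A)=|F_1|+|F_2|$ and $x_A$ is optimal. For $c\geq3$, Theorem~\ref{T:states}(b) now gives $\gamma(L)$.
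\end{proof}

We will need two consequences. Call a vertex of $G$ an \emph{apex} if it has degree two and its two neighbors are distinct and joined by at least two edges.

\begin{lemma}\label{L:local}
Suppose that $D$ is reduced and prime.
\begin{itemize}
\item[(a)] Let $E_1,E_2,\dots$ be disjoint sets of edges, each consisting of parallel edges in $G$ or in its dual. Then $2\Gamma(L)\le c-\sum_i\max(|E_i|-2,0)$.
\item[(b)] If $G$ has $j\ge1$ apexes, then $\gamma(L)=\Gamma(L)\ge j$.
\end{itemize}
\end{lemma}

\begin{proof}
A spanning tree contains at most one edge of a parallel set, and omits at most one edge of a set that is parallel in the dual. So the symmetric difference of two spanning trees $S,S'$ has at most two edges in each $E_i$. Its size is $2|S\setminus S'|$, which proves (a).

For (b), no two apexes are adjacent, and deleting all of them leaves a connected graph. Extend a spanning tree of that graph in two ways, using opposite edges at every apex. This gives $\Gamma(L)\ge j$.

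Suppose that $\gamma(L)\ne\Gamma(L)$. By Theorem~\ref{T:states}(b), $f$ has a unique minimizer $A$. Let $a,a'$ be the edges at an apex, and let $e,e'$ join its neighbors. Adding $e$ and $e'$ to a set never increases $f$, so $e,e'\in A$. For $A_0=A\setminus\{a,a'\}$ we then have
\[
f(A_0\cup\{a,a'\})=f(A_0),\qquad f(A_0\cup\{a\})=f(A_0\cup\{a'\})=f(A_0)+1.
\]
Thus $A_0$ and $A_0\cup\{a,a'\}$ both minimize $f$, a contradiction.
\end{proof}

\section{Counting 2-bridge knots and links}\label{S:2bridge}

\subsection{Binary words}

Encode the expansion $[b_1,\dots,b_k]_-$ with all $b_i\ge2$ by the word
\[
w=0^{b_1-2}\,1\,0^{b_2-2}\,1\cdots1\,0^{b_k-2}.
\]
Then $\cK_c\sqcup\cL_c$ is the set of binary words of length $c-2$, up to reversal $w\mapsto\widetilde w$.

A \emph{block} is a word $0^j1$ or $1^j0$ with $j\ge1$. Every word is uniquely a sequence of blocks followed by a constant word, possibly empty. Let $\nu(w)$ be the number of blocks. This factorization greedily selects disjoint occurrences of $01$ and $10$, so $\nu(w)$ is the largest possible number of such disjoint occurrences. In particular, $\nu(w)=\nu(\widetilde w)$.

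\begin{lemma}\label{L:words}
The link with word $w$ has $\Gamma=1+\nu(w)$.
\end{lemma}

\begin{proof}
A constant word gives a $(2,c)$ torus link, for which $\Gamma=1$. By Theorem~\ref{T:cf}(a), deleting a suffix $10^j$ or $01^j$ with $j\ge1$ lowers $\Gamma$ by one. Hence $\Gamma=1+\nu(\widetilde w)$.
\end{proof}

This is a form of the Farey depth used in \cite{HSV}. To separate knots from links, put
\[
M_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad M_1=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
and let $M_u$ be the product of these matrices along a word $u$. If $(q_1,q_2)=(1,1)M_u$, then the fraction of $u$ has denominator $q(u)=q_1+q_2$. This follows by induction on $|u|$, with $q_1$ equal to the denominator of $[b_1,\dots,b_{k-1}]_-$. Transposing $M_0$ or $M_1$ has the same effect as exchanging the two coordinates, so $M_{\widetilde u}(1,1)^{\mathsf T}=(q_2,q_1)^{\mathsf T}$. Therefore
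\begin{equation}\label{E:pal}
q(u\widetilde u)=2q_1q_2,\qquad q(u0\widetilde u)=q_1(q_1+2q_2),\qquad q(u1\widetilde u)=q_2(q_2+2q_1).
\end{equation}

Let $\chi(n)=1$ for odd $n$ and $\chi(n)=-2$ for even $n$, and write $\chi(u)=\chi(q(u))$. The indicator functions of knots and of two-component links are $(2+\chi)/3$ and $(1-\chi)/3$. Exactly one of $q_1,q_2,q_1+q_2$ is even. So if $(a,b)=(\chi(q_1),\chi(q_2))$, then $\chi(u)=-a-b$. Appending $0$ to $u$ changes $(a,b)$ to $(a,-a-b)$, and appending $1$ changes it to $(-a-b,b)$. For $j\ge1$ it follows that
\begin{equation}\label{E:chi}
\chi(u0^j1)+\chi(u1^j0)=-\chi(u),\qquad
\chi(u0^j)+\chi(u1^j)=\begin{cases}-\chi(u)&j\text{ odd},\\2\chi(u)&j\text{ even}.\end{cases}
\end{equation}

\subsection{The exact distribution}

For $k\ge1$ put $h=\lceil k/2\rceil$, and define
\[
A_k=\frac{2^{k-1}x^{2k}(1+x)}{(1-x)^k},\qquad
B_k=\frac{2(-1)^kx^{2k}(1-x+x^2)}{(1+x)(1-x)^k},\qquad
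P_k=\frac{2^hx^{2k+1}}{(1-x^2)^h}.
\]
Define $Q_k$, $R_k$, and $H_k$ by the following table.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|ccc}
&Q_k&R_k&H_k\\\hline
k\text{ odd}&\dfrac{2(-1)^{h-1}x^{2k+1}}{(1-x^2)^h}&\dfrac{2^{h-1}x^{2k}(1+x^2)}{(1-x^2)^h}&\dfrac{x^{3k+1}}{(1-x^2)^h}\\
k\text{ even}&\dfrac{2(-1)^hx^{2k+1}(2-x^2)}{(1+x^2)(1-x^2)^h}&0&\dfrac{x^{3k+1}}{(1+x^2)(1-x^2)^h}
\end{array}
\]
Finally, put $Z_0=0$ and $Z_k=H_k+x^{3k+1}/\bigl((1+x)(1-x)^k\bigr)$.

\begin{theorem}\label{T:exact}
Let $c\ge3$ and $k\ge1$. The numbers of elements of $\cK_c$ and of $\cL_c$ with $\Gamma=k$ are the coefficients of $x^c$ in
\[
U_k=\frac{2A_k+B_k+2P_k+Q_k}{6}\qquad\text{and}\qquad V_k=\frac{A_k-B_k+P_k-Q_k+3R_k}{6},
\]
respectively. The numbers with $\gamma=k$ are the coefficients of $x^c$ in $U_k+Z_{k-1}$ and $V_k-Z_k$ if $k$ is odd, and in $U_k-Z_k$ and $V_k+Z_{k-1}$ if $k$ is even.
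\end{theorem}

\begin{proof}
Let $\mathcal B_i$ be the set of products of $i$ blocks. The empty word has $\chi=-2$, so \eqref{E:chi} gives
\begin{equation}\label{E:blocks}
\sum_{v\in\mathcal B_i}y^{|v|}=\Bigl(\frac{2y^2}{1-y}\Bigr)^i,\qquad
\sum_{v\in\mathcal B_i}\chi(v)y^{|v|}=-2\Bigl(\frac{-y^2}{1-y}\Bigr)^i.
\end{equation}
Appending an arbitrary constant word multiplies the first series by $(1+y)/(1-y)$. By \eqref{E:chi} it multiplies the second by $(1-y+y^2)/(1-y^2)$. Take $y=x$ and $i=k-1$, and multiply by $x^2$. By Lemma~\ref{L:words}, $A_k$ counts words with $\Gamma=k$ by crossing number, and $B_k$ counts them with weight $\chi$.

Next we count palindromes, taking $y=x^2$. A palindrome $u\widetilde u$ has $\nu=2\nu(u)$, and it gives a two-component link by \eqref{E:pal}. Those with $\Gamma=k$ are therefore counted by $R_k$. A palindrome $u\ell\widetilde u$ with middle letter $\ell$ has $2|u|+3$ crossings. It has $\nu=\nu(u)+\nu(u\ell)$, since at most one selected pair contains the middle letter. Suppose that $u$ is $v\in\mathcal B_i$ followed by a constant word of length $j$. There are two cases, and in each we compute $\chi$ from \eqref{E:pal}.
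\begin{itemize}
\item The word $u\ell$ is $v0^{j+1}$ or $v1^{j+1}$, with $j\ge0$. Then $\Gamma=2i+1$, and the values of $\chi$ on the two palindromes sum to $-\chi(v)$.
\item The word $u\ell$ is $v0^j1$ or $v1^j0$, with $j\ge1$. Then $\Gamma=2i+2$, and the two values sum to $2\chi(v)$ for odd $j$ and to $-\chi(v)$ for even $j$.
\end{itemize}
Summing over $j$ and using \eqref{E:blocks} shows that $P_k$ counts palindromes of odd length with $\Gamma=k$, and that $Q_k$ counts them with weight $\chi$. The number of reversal classes is half the sum of the number of words and the number of palindromes. Applying the two indicator functions gives $U_k$ and $V_k$.

It remains to count the links of Theorem~\ref{T:cf}(b). An expansion with all $|e_i|\ge4$ has its value in $(-\frac13,\frac13)$, and $e_1$ is the integer nearest to the reciprocal of that value. Distinct tuples therefore give distinct fractions modulo $1$, and these links correspond to tuples up to reversal. Choosing the absolute values and then the signs, we find that tuples of length $k$ are counted by
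\begin{equation}\label{E:even}
2\Bigl(\frac{x^4}{1-x^2}\Bigr)^k(1+x^{-1})^{k-1}=\frac{2x^{3k+1}}{(1+x)(1-x)^k}.
\end{equation}
The palindromic tuples are counted by
\[
2\Bigl(\frac{x^8(1+x^{-2})}{1-x^4}\Bigr)^{h-1}\cdot
\begin{cases}x^4/(1-x^2)&k\text{ odd},\\ x^7/(1-x^4)&k\text{ even},\end{cases}
\]
where the last factor accounts for the middle entry or pair of entries. This equals $2H_k$. So $Z_k$ counts the links with $\Gamma=k$ and $\gamma=k+1$, and these are knots exactly when $k$ is even.
\end{proof}

\begin{example}
Among the $14$ elements of $\cK_7$, the values $1,2,3$ are taken $2,6,6$ times by $\Gamma$ and $2,4,8$ times by $\gamma$. Among the $21$ elements of $\cK_8$, the values $2,3,4$ are taken $7,11,3$ times by $\Gamma$ and $6,12,3$ times by $\gamma$.
\end{example}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem~\ref{T:2bridge}]
Let $Y=1+\nu(w)$ for a uniformly random word $w$ of length $c-2$. Then
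\[
\Pr(Y=k)=2^{2-c}[x^c]A_k=2^{k+1-c}\left[\binom{c-k-1}{k-1}+\binom{c-k-2}{k-1}\right].
\]
Let $\varphi$ be the golden ratio. The coefficients of $(1-x+x^2)/(1+x)$ have absolute value at most $3$, so
\[
\sum_k\bigl|[x^c]B_k\bigr|\le6\,[x^c]\frac{x^2}{(1-x)(1-x-x^2)}=O(\varphi^c).
\]
There are $O(2^{c/2})$ palindromes. The sum of \eqref{E:even} over $k$ is $2x^4/((1+x)(1-x-x^3))$, whose coefficients are $O(1.47^c)$. By Theorem~\ref{T:exact}, the total variation distance between $X$ and $Y$ is $O((\varphi/2)^c)$. Since $\varphi/2<0.81$ and $X,Y\le c$, this proves the first assertion and reduces (a) and (b) to the same statements for $Y$.

(a) We have $\sum_kA_kt^k=tx^2(1+x)/(1-x-2tx^2)$. Put $r=(1+\sqrt{1+8t})/2$. Uniformly for complex $t$ near $1$,
\[
2^{c-2}\,\Ex\, t^Y=\frac{t\,r^{c-2}(1+r)}{2r-1}+O(1.1^c).
\]
For $t=e^\theta$ we have $r=2+\frac23\theta+\frac5{27}\theta^2+O(\theta^3)$. The first two derivatives at $\theta=0$ of the logarithm of the main term are
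\[
1+\frac{c-2}3+\frac29-\frac49=\frac c3+\frac19
\qquad\text{and}\qquad
\frac{2(c-2)}{27}+\frac6{81}-\frac4{81}=\frac{2c}{27}-\frac{10}{81}.
\]
Cauchy's estimates bound the contribution of the error term.

(b) After the first letter of a block, each further letter ends the block with probability $\frac12$. Hence, for $0\le k\le c-2$,
\begin{equation}\label{E:tail}
\Pr(Y>k)=\Pr\bigl(\operatorname{Bin}(c-k-2,\tfrac12)\ge k\bigr).
\end{equation}
If $k=c/3+y\sqrt{2c/27}+O(1)$, then $(3k-c+2)/\sqrt{c-k-2}\to y$. The de Moivre--Laplace theorem gives (b).

(c) For $1\le k\le c/2-1$,
\[
\frac{\Pr(Y=k+1)}{\Pr(Y=k)}=\frac{c-2k}{k}\cdot\frac{2c-4k-2}{c-k-2}\cdot\frac{2c-3k-4}{2c-3k-1}.
\]
If $c\le3k$, this is at most $1-1/c$. Each factor is nondecreasing in $c$, so for $c\ge3k+1$ the ratio is at least its value at $c=3k+1$, which is $1+\frac{3k-3}{(2k-1)(3k+1)}$. For large $c$, the probability of $Y=\lceil c/3\rceil$ therefore exceeds every other point probability by at least a constant multiple of $c^{-2}$. So $\lceil c/3\rceil$ is also the mode of $X$.

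By \eqref{E:tail} and the symmetry of the binomial distribution, $\Pr(Y>k)-\frac12$ has the sign of $c-3k-1$. When it is nonzero, its absolute value is at least a constant multiple of $1/c$. This determines the median of $X$ unless $c=3j+1$.

In that case the median is $j+1$ or $j$ according as $\#\{X>j\}-\#\{X\le j\}$ is positive or negative. The terms $A_k$ cancel in this difference. Palindromes contribute $O(2^{3j/2})$. Passing from $\Gamma$ to $\gamma$ contributes $O(1)$, since $[x^c]Z_j=2$. Finally,
\[
\sum_{k\ge1}B_k=\frac{-2x^2}{1+x},\qquad \sum_{k>j}B_k=\frac{2(-1)^{j+1}x^{2j+2}}{(1-x^2)(1-x)^{j-1}}.
\]
The first series has bounded coefficients. The coefficient of $x^c$ in the second has sign $(-1)^{j+1}$ and absolute value at least $\binom{2j-3}{j-1}=4^{j+o(j)}$, so it dominates. The difference thus has sign $(-1)^{j+1}$ for $\cK_c$ and $(-1)^j$ for $\cL_c$.
\end{proof}

\section{The average over all prime alternating links}\label{S:links}

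\subsection{Overview}

For a tangle $T$, let $\sigma(T)$ be the number of circles in an optimal state of $\widehat T$, so that $\Gamma(\widehat T)=|T|+2-\sigma(T)$. We show that $\sigma(T)/n$ concentrates on $\cT_n$. There are three steps.
\begin{enumerate}
\item We cut almost every large polyhedral template into bounded clusters, with few edges between clusters and with a fixed frequency for each type of cluster.
\item We generate a random tangle from large templates and independent small pieces.
\item We optimize the state in each filled cluster separately. Each cut edge lies on only one circle, so this approximates $\sigma(T)$ by a sum of independent variables.
\end{enumerate}
The first step uses fringe subtrees in the sense of Aldous \cite{Ald}. Addario-Berry \cite{AB} earlier used Theorem~\ref{T:FPS} to find the local limit of 3-connected maps. The second step is a Boltzmann sampler in the sense of \cite{DFLS}.

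\subsection{Cutting a polyhedral template}

A \emph{clustering} of a polyhedral template is a partition of its slots into \emph{clusters}, together with a set of \emph{inner} edges, each joining two slots of the same cluster. We assign each cluster a \emph{type}. Clusters of the same type $C$ come with identifications that preserve the inner edges and the cyclic order at each slot. Write $|C|$ for their number of slots and $e(C)$ for their number of inner edges. Let $N_C(P)$ be the number of clusters of type $C$ in $P$.

\begin{lemma}\label{L:cluster}
For every $\varepsilon>0$ there are finitely many types $C$, numbers $p_C\ge0$, and a clustering of every polyhedral template using only these types, with the following properties.
\begin{itemize}
\item[(a)] $\sum_Cp_C|C|=1$ and $\sum_Cp_Ce(C)\ge2-\varepsilon$.
\item[(b)] Put $\Delta(P)=\sum_C|N_C(P)-p_Cd(P)|$. For every $\eta>0$, almost all templates with $d$ slots satisfy $\Delta(P)\le\eta d$.
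\end{itemize}
\end{lemma}

\begin{proof}
Restore the root vertex of $P$ and take the planar dual. This is a rooted quadrangulation with $d+1$ faces and no nonfacial $4$-cycle \cite[Theorem 3.1]{FPS}. Deleting its root edge gives a dissection as in Theorem~\ref{T:FPS}, with $N=d-3$ interior vertices. The quadrilaterals of the dissection correspond to all but one of the slots. Take the associated binary tree and root it at any stem. Each rooted tree arises from a bounded number of templates.

Every node now has two children, and we call the one met first in the counterclockwise walk the \emph{left} child. The \emph{fringe subtree} at a node consists of that node and all its descendants. For a rooted tree $\tau$ with $|\tau|\geq1$ nodes, let $F_\tau$ be the number of fringe subtrees equal to $\tau$. We claim that, for each $\eta>0$, almost all templates satisfy
\begin{equation}\label{E:fringe}
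|F_\tau-4^{-|\tau|}d|\le\eta d.
\end{equation}
Indeed, listing nodes and nonroot leaves in preorder encodes the tree by a binary word of length $2N+1$, and $F_\tau$ counts the occurrences of a fixed factor of length $2|\tau|+1$. In a uniformly random word this count has mean $4^{-|\tau|}N+O(1)$, and changing one letter changes it by at most $2|\tau|+1$. By the bounded differences inequality, only $O(4^de^{-ad})$ words violate \eqref{E:fringe}, for some $a>0$. Since $\psi_d=4^{d+o(d)}$, the claim follows.

Next we show that most stems close within a bounded fringe subtree. The walk around a fringe subtree $\tau$ is an interval of the walk around the whole tree, so the local closures within that interval depend only on $\tau$. Give weight $2$ to each stem and weight $-1$ to each side of an entire edge. Local closures preserve total weight. If a stem survives all closures within $\tau$, then it and every later surviving stem are each followed by at most two consecutive sides. The part of the interval after that stem therefore has weight at least $-2$.

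For a stem of $\tau$, let $H$ be the number of right steps minus the number of left steps on the path from the top node of $\tau$ to its leaf. By induction, the walk around any branch, including the edge to its parent, has weight $2$. Ascending from the stem, we thus collect $2$ for each left step and $-1$ for each entire edge of the path. So the part of the interval after the stem has weight $1-H$. In particular, the stem closes within $\tau$ if $H=4$.

Let $b(\tau)$ be the number of stems of $\tau$ for which the difference of right and left steps, read upward from the leaf, first equals $4$ at the top node of $\tau$. Give each node weight $\frac14$. Each step of a path comes with one node and one sibling branch, and the possible sibling branches have total weight $\sum_{i\ge0}\frac1{i+1}\binom{2i}i4^{-i}=2$. So each step has weight $\frac12$. It follows that $\sum_\tau4^{-|\tau|}b(\tau)$ is the probability that a simple random walk ever reaches $4$, which is $1$. Choose $R$ such that
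\begin{equation}\label{E:R}
\sum_{|\tau|\le R}4^{-|\tau|}b(\tau)>1-\varepsilon/3.
\end{equation}

Consider the fringe subtrees that are maximal among those with at most $R$ nodes. They are disjoint. For each such subtree $\tau$, the $k$ faces created by the closures within $\tau$ form a cluster of type $\tau$, provided $k>0$. Its inner edges are the duals of the edges that have one of these faces on each side. After these closures $\tau$ has $|\tau|-1+k$ entire edges, and the faces have $4k$ sides. So there are at least $3k-|\tau|$ inner edges. Make each remaining slot a cluster of one further type, with no inner edges.

The number of maximal subtrees equal to $\tau$ is $F_\tau-\sum_{|\tau'|\le R}m(\tau,\tau')F_{\tau'}$, where $m(\tau,\tau')$ counts the branches equal to $\tau$ at the top node of $\tau'$. Hence each $N_C$ is a fixed linear combination of $d$ and finitely many $F_\tau$. Now \eqref{E:fringe} gives numbers $p_C$ satisfying (b), and $\sum p_C|C|=1$ because the clusters partition the slots. At least $\sum_{|\tau|\le R}b(\tau)F_\tau$ stems close within the chosen subtrees, since this sum counts no stem twice. Thus
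\[
\sum_CN_C(P)e(C)\ge3\sum_{|\tau|\le R}b(\tau)F_\tau-N.
\]
Divide by $d$ and use (b), \eqref{E:fringe}, and \eqref{E:R} to obtain the second part of (a).
\end{proof}

\subsection{Generating a random tangle}

Put $z_0=1/\lambda$ and $\zeta_0=1/540$. Choose an algebraic template, giving probability $4z_0^i\zeta_0^j$ to each one with $i$ crossings and $j$ openings. In each opening place an independent polyhedral template, giving probability $4^{-d}/\zeta_0$ to each one with $d$ slots. Repeat independently in every slot.

These are probability distributions by Theorem~\ref{T:ST}. The product of the probabilities telescopes, so a given standard tangle $T$ is produced with probability $4z_0^{|T|}$. Since $4\omega(z_0)=1$, the process terminates almost surely. Conditioned on $|T|=n$, the result is uniform on $\cT_n$, and
\begin{equation}\label{E:cond}
\Pr(|T|=n)=4|\cT_n|\lambda^{-n}=e^{-o(n)}.
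\end{equation}

Given $M$, call a polyhedral template \emph{large} if it has more than $M$ slots. A \emph{piece} $Y$ is the result of the same process, except that an opening is left as an empty \emph{hole} whenever it would receive a large template. Let $|Y|$ be its number of crossings.

\begin{lemma}\label{L:piece}
For each $M$ there is $u>1$ with $\Ex\,u^{|Y|}<\infty$. Also, $\Ex|Y|>\frac12$.
\end{lemma}

\begin{proof}
The piece is a single crossing with probability $4z_0>\frac12$, which gives the second assertion.

In the full process the algebraic templates form a branching process with offspring generating function $4\alpha(z_0,\psi(y/4))$. It dies out almost surely, so its mean offspring number is at most $1$. Let $\psi_{\le M}$ be the truncation of $\psi$ at degree $M$, and put
\[
\Phi(u,y)=4\alpha\bigl(z_0u,\ \psi_{\le M}(y/4)+\zeta_0-\psi_{\le M}(1/4)\bigr).
\]
Then $\Phi(1,1)=1$. Truncation strictly lowers the mean, so $\partial_y\Phi(1,1)<1$.

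The series $\alpha$ converges for $|z|\le\frac15$ and $|\zeta|\le\frac1{100}$, because there $|1-z+\zeta|^2>0.6$ while $|8\zeta+8z^2/(1-z)|\le0.48$. Hence $\Phi$ converges near $(1,1)$, and we can choose $y>1$ and then $u>1$ with $\Phi(u,y)\le y$. The generating functions $y_g$ for the number of crossings in the first $g$ generations of $Y$, evaluated at $u$, satisfy $y_0=1$ and $y_{g+1}=\Phi(u,y_g)$. By induction $y_g\le y$ for all $g$, and so $\Ex\,u^{|Y|}\le y$.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Theorem~\ref{T:links}, apart from the bounds on $\kappa$]
Fix $0<\varepsilon<\frac12$ and take the clustering of Lemma~\ref{L:cluster}. We are free to choose how slots are identified with the standard disk, since this only changes the representatives of the flype classes. We make the same choice in all clusters of a given type.

Put $J=\max_C|C|$ and $\eta=\varepsilon/J$. By Lemma~\ref{L:cluster}(b) there is $\theta>0$ such that, for large $d$, a uniform template $P$ with $d$ slots has $\Pr(\Delta(P)>\eta d)\le e^{-2\theta d}$. We always have $\Delta(P)\le2d$. So we can choose $M>1/\varepsilon$ such that, for every $d>M$,
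\begin{equation}\label{E:mgf}
\Ex\,e^{\theta(\Delta(P)-2\eta d)}\le e^{-\theta\eta d}+e^{-2\theta\eta d}\le1.
\end{equation}

Define pieces using this $M$, and put $\mu=\Ex|Y|$. Fill the slots of a cluster of type $C$ with independent pieces. Let $g_C$ be the largest number, over all smoothings of their crossings, of closed circles that lie in these pieces and the inner edges and that avoid the holes. Each such circle meets a crossing, and each crossing meets at most two circles. Hence $\Ex g_C\le2\mu|C|$, and $g_C$ has a finite exponential moment by Lemma~\ref{L:piece}. Put
\[
s_\varepsilon=\frac1\mu\sum_Cp_C\,\Ex g_C\in[0,2].
\]

Take independent pieces $Y_0,Y_1,\dots$ and, independently of them, independent templates $P_1,P_2,\dots$ conditioned to be large. Fill the slots of $P_1,P_2,\dots$ in order with $Y_1,Y_2,\dots$. The random tangle $T$ is obtained by starting with $Y_0$ and repeatedly placing the next filled template in the first empty hole, until no hole remains. Suppose that this uses $r$ templates, with $m$ slots in total, and that $|T|=n$. The sets of crossings in these slots are nonempty, distinct, and pairwise nested or disjoint. Hence $m\le2n$ and $r\le m/M\le2\varepsilon n$.

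Outside an event of probability exponentially small in $n$, the following statements hold for all $i\le2n$.
\begin{enumerate}
\item[(i)] $|Y_0|\le\varepsilon n$ and $\bigl||Y_1|+\dots+|Y_i|-\mu i\bigr|\le\varepsilon n$.
\item[(ii)] $\sum_{j\le i}\bigl(\Delta(P_j)-2\eta d(P_j)\bigr)\le\eta n/\mu$.
\item[(iii)] For each type $C$, the sum of $g_C$ over the first $i$ clusters of type $C$, if there are that many, differs from $i\,\Ex g_C$ by at most $\varepsilon n$ divided by the number of types.
\end{enumerate}
Statement (ii) follows from \eqref{E:mgf} and Markov's inequality. Statements (i) and (iii) are Chernoff bounds for independent, identically distributed variables with an exponential moment. For (iii) we first condition on the sequence $(P_j)$.

Assume (i)--(iii) and $|T|=n$. Then
\[
|n-\mu m|\le2\varepsilon n,\qquad \Delta:=\sum_{j\le r}\Delta(P_j)\le2\eta m+\frac{\eta n}\mu\le\frac{5\eta n}{\mu}.
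\]
Let $g$ be the sum of the variables $g_C$ over all clusters of $P_1,\dots,P_r$. We obtain
\[
|g-s_\varepsilon n|\le\varepsilon n+2\mu J\Delta+s_\varepsilon|\mu m-n|\le15\varepsilon n.
\]

The pieces in distinct clusters have disjoint sets of crossings, so $\sigma(T)\ge g$. Conversely, in any state of $\widehat T$, at most $g$ circles lie in a single filled cluster and avoid its holes. At most $2|Y_0|+2$ circles meet a crossing of $Y_0$ or the closing crossing. Every other circle runs along a non-inner edge of some $P_j$; note that the four boundary edges of a template are not inner. Since $e(C)\le2J$ and $\mu>\frac12$, the number of non-inner edges is
\[
2m+2r-\sum_{j\le r}\sum_CN_C(P_j)e(C)\le\varepsilon m+2r+2J\Delta\le26\varepsilon n.
\]
Thus $\sigma(T)\le g+28\varepsilon n+2$, and for large $n$,
\begin{equation}\label{E:conc}
|\sigma(T)-s_\varepsilon n|\le44\varepsilon n.
\end{equation}

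By \eqref{E:cond}, the exceptional event remains exponentially unlikely after conditioning on $|T|=n$. So \eqref{E:conc} holds for almost all $T\in\cT_n$. Applying it with two values $\varepsilon,\varepsilon'$ to a single tangle gives $|s_\varepsilon-s_{\varepsilon'}|\le44(\varepsilon+\varepsilon')$. Hence $s_\varepsilon$ has a limit $s$ as $\varepsilon\to0$, and almost all $T\in\cT_n$ satisfy $|\sigma(T)-sn|\le88\varepsilon n$.

Put $\kappa=1-s$. The concentration statement follows from $\Gamma(\widehat T)=n+2-\sigma(T)$, the inequality $0\le\gamma-\Gamma\le1$, and Theorem~\ref{T:ST}(a). The averages converge because $\gamma/c$ and $\Gamma/c$ are bounded.
\end{proof}

\section{Bounds for prime alternating knots}\label{S:knots}

Let $\cS_n$ denote either $\cT_n$ or the set of $T\in\cT_n$ whose closure is a knot. The arguments below apply to both families. They follow the method of Kesten's pattern theorem \cite{Kes}, which Chapman \cite{Cha} adapted to alternating knots. The existence of the following limit for knots is due to Chapman. We include a proof, since we use the same construction again.

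\begin{lemma}\label{L:growth}
The limit of $|\cS_n|^{1/n}$ exists and lies in $[2,\lambda]$.
\end{lemma}

\begin{proof}
Only the case of knots needs proof. The closure of $T$ is a knot exactly when $T$ has no closed component and joins its endpoints as one of the two smoothings does. Place two such tangles in two fixed slots of the five-slot template, which comes from the graph $K_4$. Every cycle and every cut of $K_4$ has at least three edges. So the two smoothings extend to the state $x_A$ of a spanning tree $A$, and this state has one circle. Fill the other three slots with two-crossing tangles that join their endpoints as $x_A$ does. The closure is a knot, so $|\cS_{m+n+6}|\ge|\cS_m||\cS_n|$. Fekete's lemma gives the limit. It is at most $\lambda$ by Theorem~\ref{T:ST}, and at least $2$ because $|\cK_c|=2^{c+o(c)}$.
\end{proof}

A \emph{twist} of a standard tangle is either the nonempty set of single-crossing summands of a sum in its decomposition, or a crossing that is not a summand of such a sum. The twists partition the crossings, and each twist is a set of parallel edges in one of the Tait graphs of $\widehat T$. Let $t_m(T)$ be the number of twists with $m$ crossings, and put $t=\sum_mt_m$.

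We also fix one standard tangle $Q$ built on the five-slot template. Label the vertices of $K_4$ so that the root edge is $12$, and put a crossing in slot $34$. Fill slots $13$ and $24$ with tangles that join their endpoints as contraction of the edge does, and slots $14$ and $23$ with tangles that join them as deletion does. For three of these four use two-crossing tangles. For the fourth use the rational tangle with Conway notation $2\,2$, suitably rotated. Then $Q$ has $11$ crossings, has no closed component, and joins its endpoints as a crossing does.

In one of its Tait graphs, the tangle $2\,2$ is a path of length two in parallel with two edges. So each copy of $Q$ supplies an apex in one of the two Tait graphs. Let $N_Q(T)$ be the number of copies of $Q$ in the decomposition of $T$.

\begin{lemma}\label{L:switch}
Let $(u,v,b)$ be $(t_1,t_3,2)$, $(t_2,t_4,2)$, or $(t,N_Q,10)$. For every $\eta>0$, almost all $T\in\cS_n$ satisfy $v(T)\ge\lambda^{-b}u(T)-\eta n$.
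\end{lemma}

\begin{proof}
Choose $j$ of the twists counted by $u(T)$. In the first two cases, lengthen each chosen twist by two crossings. Do this in the direction of its sum, or horizontally if it belongs to no sum. In the third case, replace the last crossing of each chosen twist by $Q$.

The resulting tangle $T'$ is standard, and its closure has as many components as $\widehat T$. So $T'\in\cS_{n+bj}$. We can recover $T$ and the chosen twists from $T'$ and the $j$ new objects counted by $v$. Moreover, $v(T')\le v(T)+j$. In the third case this holds because distinct copies of $Q$ in a decomposition are disjoint.

Fix integers $0\le u_0,v_0\le n$ with $v_0<\lambda^{-b}u_0-\eta n$. Let $\mathcal B$ be the set of $T\in\cS_n$ with $u(T)=u_0$ and $v(T)=v_0$, and take $j=\lfloor\eta n/4\rfloor$. The construction gives
\[
|\mathcal B|\binom{u_0}j\le|\cS_{n+bj}|\binom{v_0+j}j.
\]
Since $v_0+j\le\lambda^{-b}(u_0-j)-\eta n/2$, we have
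\[
\binom{v_0+j}j\Big/\binom{u_0}j\le\Bigl(\frac{v_0+j}{u_0-j}\Bigr)^j\le\lambda^{-bj}(1-\eta/2)^j.
\]
Lemma~\ref{L:growth} gives $|\cS_{n+bj}|\le\lambda^{bj}e^{o(n)}|\cS_n|$. Hence $|\mathcal B|\le(1-\eta/2)^je^{o(n)}|\cS_n|$. Summing over the $O(n^2)$ pairs $(u_0,v_0)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:knots} and of the bounds on $\kappa$]
Put $c=n+1$ and $\xi=\sum_{m\ge3}(m-2)t_m$. We have $t_3+2t_4\le\xi$, and $m\le3(m-2)$ for $m\ge3$. By Lemma~\ref{L:switch}, almost all $T\in\cS_n$ satisfy
\[
n=t_1+2t_2+\sum_{m\ge3}mt_m\le(\lambda^2+3)\xi+3\lambda^2\eta n.
\]
Now $\lambda^2+3<40.8$. Taking $\eta$ small gives $\xi\ge c/41$ for large $n$, and Lemma~\ref{L:local}(a) gives $\Gamma(\widehat T)\le\frac{20}{41}c$.

Next, suppose that $t(T)\le\beta n$. Shortening every twist with more than two crossings to two crossings gives a standard tangle with at most $2\beta n$ crossings. That tangle and the list of original twist lengths determine $T$. So the number of such $T$ is at most
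\[
\lambda^{2\beta n+o(n)}\sum_{i\le\beta n}\binom ni,
\]
which is $O(1.9^n)$ if $\beta>0$ is small enough. By Lemma~\ref{L:growth}, almost all $T\in\cS_n$ have $t(T)>\beta n$. By Lemma~\ref{L:switch}, almost all then have $N_Q(T)\ge\frac12\lambda^{-10}\beta n$. One of the two Tait graphs of $\widehat T$ has at least $N_Q(T)/2$ apexes. Lemma~\ref{L:local}(b) gives $\gamma(\widehat T)=\Gamma(\widehat T)\ge\delta c$ for a fixed $\delta>0$.

Theorem~\ref{T:ST}(a) transfers these statements to knots and to links. For links they give $\delta\le\kappa\le\frac{20}{41}$, which completes the proof of Theorem~\ref{T:links}. A mode of $\Gamma$ or $\gamma$ is attained by a proportion at least $1/c$ of the knots. So for large $c$ every mode, and every median, is at most $\frac{20}{41}c<\lfloor c/2\rfloor-1$.
\end{proof}

\end{document}
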